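\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\def\pr{\mathsf{P}}
\def\ep{\mathsf{E}}

\begin{document}

\title{\bf Optimal rates in the Gaussian approximation of the elephant random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang (2024) approximated the multi-dimensional elephant random walk (ERW) by a Gaussian process, with an almost sure error $o(n^{1/2-\tau})$ for some $\tau>0$ in the diffusive and superdiffusive regimes and $O(n^{1/2})$ in the critical regime. We determine all attainable non-decreasing error rates, in every dimension $d$ and for every memory parameter $p<1$. The Koml\'os--Major--Tusn\'ady rate $O(\log n)$ is attainable if and only if $p\le 15/16$ when $d=1$, and $p\le(6d+1)/(8d)$ when $d\ge2$. These thresholds lie inside the superdiffusive regime. Above them the attainable rates are described by a series test, and no other Gaussian process does better, whereas a conditionally Gaussian process still achieves $O(\log n)$. We also find the sharp error terms caused by random step sizes and by varying memory. The results are applied to the randomized play-the-winner rule and to the center of mass.

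{\bf Keywords:} elephant random walk, randomized play-the-winner rule, Gaussian approximation, Koml\'os--Major--Tusn\'ady rate, coupling

{\bf AMS 2020 subject classifications:} Primary 60F15; Secondary 60F17
\end{abstract}

\section{Elephant random walk}

The elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST} is a walk $S_n=\sigma_1+\cdots+\sigma_n$ on $\mathbb Z$ whose steps $\sigma_n=\pm1$ depend on its whole past. To make step $n+1$, the elephant recalls one of its $n$ earlier steps, each with probability $1/n$. It repeats that step with probability $p$ and reverses it otherwise. Put $\rho=2p-1$. The cases $\rho<1/2$, $\rho=1/2$ and $\rho>1/2$ are the diffusive, critical and superdiffusive regimes.

In the first two regimes $S_n$ is asymptotically normal, and in the third $S_n/n^\rho$ converges almost surely to a random variable $\xi$ (Baur and Bertoin \cite{BB}, Bercu \cite{Be}). Kubota and Takei \cite{KT} proved that $S_n-n^\rho\xi$ is then asymptotically normal. Rates in the central limit theorem are studied by Dedecker et al.\ \cite{DFHM} and by Murahara and Tokumitsu \cite{MT}. Our subject is the almost sure approximation of the whole path, which began with Coletti, Gava and Sch\"utz \cite{CGS}. Explicit rates were given in \cite{DFHM}.

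\begin{theorem}\label{th:DFHM} {\rm(\cite[Section 2]{DFHM})}
Let $0<p\le3/4$, $a_n=\prod_{k<n}(1+\rho/k)^{-1}$, $\delta>0$ and $u_n\uparrow\infty$. There is a standard Brownian motion $W$ such that, almost surely,
$$S_n-\frac1{a_n}W\Big(\sum_{k\le n}a_k^2\Big)=\begin{cases}
o\big(n^{1/4}(\log n)^{3/4}(\log\log n)^{1/4+\delta}\big),&p\le5/8,\\
o\big(u_nn^{\rho}(\log n)^{1/2}\big),&5/8<p<3/4,\\
o\big(u_nn^{1/2}(\log\log n)^{1/2}\big),&p=3/4.\end{cases}$$
\end{theorem}

Zhang \cite{Zh} reduced the critical error to $O(n^{1/2})$ and treated the superdiffusive regime, higher dimensions, random step sizes and varying memory; see Theorem \ref{th:Zhang}. These are the best rates that we know of for general $p$. For the simple random walk ($p=1/2$), however, Koml\'os, Major and Tusn\'ady \cite{KMT} obtained the error $O(\log n)$, which is optimal by B\'artfai's theorem \cite{Ba}.

We show that the error $O(\log n)$ is attainable exactly when $p\le15/16$. For $15/16<p<1$, the error $O(n^{8p-15/2}(\log n)^\lambda)$ is attainable exactly when $\lambda>1/2$. Both facts are special cases of Theorem \ref{th:main}.

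\section{Randomized play-the-winner rule}\label{sec:RPW}

The randomized play-the-winner (RPW) rule of Wei and Durham \cite{WD} allocates patients to two treatments with success probabilities $p_A=1-q_A$ and $p_B=1-q_B$, where $q_Aq_B\ne0$. An urn initially holds $\alpha_0\ge1$ balls, each white or black. Each patient receives treatment $A$ if a ball drawn with replacement is white, and $B$ otherwise. One ball is then added. It has the color drawn if the treatment succeeds and the other color if it fails. Let $W_n$ be the number of white balls after $n$ patients, and write
$$\rho=p_A+p_B-1,\qquad v=\frac{q_B}{q_A+q_B},\qquad \sigma^2=v(1-v).$$
Then
\begin{equation}\label{eq:RPW}
\pr(W_{n+1}=W_n+1\mid W_0,\ldots,W_n)=v+\rho\Big(\frac{W_n}{n+\alpha_0}-v\Big).
\end{equation}

\begin{theorem}\label{th:BHZ} {\rm(Bai, Hu and Zhang \cite{BHZ})}
There is a standard Brownian motion $B$ such that, almost surely,
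\begin{itemize}
\item[\rm(i)] if $\rho<1/2$, then $W_n-\ep W_n-\sigma n^\rho\int_0^ns^{-\rho}dB(s)=o(n^\lambda)$ for every $\lambda>\rho\vee\frac14$;
\item[\rm(ii)] if $\rho=1/2$, then $W_n-\ep W_n-\sigma n^{1/2}\int_1^ns^{-1/2}dB(s)=o(n^{1/2}(\log n)^{1/2-\delta})$ for some $\delta>0$.
\end{itemize}
\end{theorem}

As observed in \cite{Zh}, the RPW rule is a biased ERW. Our proofs cover both models, and Theorem \ref{th:RPW} gives the optimal form of Theorem \ref{th:BHZ}.

\section{Gaussian approximation with optimal rates}

We use the model of \cite{Zh}, which extends the multi-dimensional ERW of Bercu and Laulin \cite{BL}. Vectors are rows, and $\log x=\ln(x\vee e)$. Let $\Sigma=\{\pm e_1,\ldots,\pm e_d\}\subset\mathbb Z^d$. The first step $\bm\sigma_1$ may have any law on $\Sigma$. For step $n+1$ the elephant recalls a uniformly chosen earlier step. It repeats that step with probability $p_{n+1}$, and otherwise chooses uniformly among the other $2d-1$ directions. Let $\{Z_n\}$ be i.i.d.\ and independent of the directions, with mean $\mu_Z$ and finite variance $\sigma_Z^2$. Put
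$$\bm S_n=\sum_{k=1}^n\bm\sigma_k,\qquad \bm T_n=\sum_{k=1}^n\bm\sigma_kZ_k.$$
We always assume that
\begin{equation}\label{eq:memory}
\frac1n\sum_{i=1}^np_i-p=O(n^{-\epsilon})\quad\text{for some }0\le p<1\text{ and }0<\epsilon\le1.
\end{equation}
For constant memory $p_i\equiv p$ we take $\epsilon=1$. Write
$$\rho=\frac{2dp-1}{2d-1},\qquad\rho_i=\frac{2dp_i-1}{2d-1}.$$
Let $\bm\xi=\lim\bm S_n/n^\rho$ if $\rho>1/2$, and $\bm\xi=\bm0$ otherwise. For a standard Brownian motion $\bm B$ and $t\ge1$, define
\begin{equation}\label{eq:G}
\bm G_t=\begin{cases}t^\rho\int_0^ts^{-\rho}d\bm B(s),&\rho<1/2,\\
t^\rho\int_1^ts^{-\rho}d\bm B(s),&\rho=1/2,\\
-t^\rho\int_t^\infty s^{-\rho}d\bm B(s),&\rho>1/2,\end{cases}
\qquad
\ell_n=\begin{cases}\sqrt{n\log\log n},&\rho<1/2,\\
\sqrt{n\log n\log\log\log n},&\rho=1/2,\\ n^\rho,&\rho>1/2.\end{cases}
\end{equation}
In each case $d\bm G_t=\rho t^{-1}\bm G_t\,dt+d\bm B(t)$. In the three regimes, $\bm G$ has the law of
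\begin{equation}\label{eq:timechange}
\frac{t^\rho\bm B(t^{1-2\rho})}{\sqrt{1-2\rho}},\qquad t^{1/2}\bm B(\ln t),\qquad\frac{t^{1-\rho}\bm B(t^{2\rho-1})}{\sqrt{2\rho-1}},
\end{equation}
respectively. In particular $\bm G_n=O(\ell_n)$ a.s. With a second Brownian motion $\bm W$, the errors of the approximation are
$$\bm\Delta_n^S=\bm S_n-n^\rho\bm\xi-\frac{\bm G_n}{\sqrt d},\qquad
\bm\Delta_n^T=\bm T_n-\mu_Zn^\rho\bm\xi-\frac{\sigma_Z\bm W(n)+\mu_Z\bm G_n}{\sqrt d}.$$
Whenever the existence of a process is asserted, the probability space may be enlarged.

\begin{theorem}\label{th:Zhang} {\rm(\cite[Theorems 3.1 and 3.2]{Zh})}
Suppose that $\ep|Z_1|^q<\infty$ for some $q>2$ and that $\epsilon>\rho-1/2$. There are independent standard Brownian motions $\bm B,\bm W$ and $\tau>0$ such that $\bm\Delta_n^S$ and $\bm\Delta_n^T$ are almost surely $o(n^{1/2-\tau})$ if $\rho\ne1/2$, and $O(n^{1/2})$ if $\rho=1/2$.
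\end{theorem}

To describe the optimal rates, put
\begin{equation}\label{eq:a}
a=\kappa(1-\rho),\qquad\text{where }\kappa=2\text{ if }d=1\text{ and }\kappa=1\text{ if }d\ge2.
\end{equation}
A positive non-decreasing sequence $\{r_n\}$ is called {\em admissible} if
\begin{equation}\label{eq:adm}
\liminf_{n\to\infty}\frac{r_n}{\log n}>0\qquad\text{and}\qquad\sum_{n=1}^\infty\frac1{n^{4a}r_n^2}<\infty.
\end{equation}
Our main result says that these are exactly the attainable rates.

\begin{theorem}\label{th:main}
Let $d\ge1$ and $p_i\equiv p\in[0,1)$, and let $\{r_n\}$ be positive and non-decreasing.
\begin{itemize}
\item[\rm(i)] If $\{r_n\}$ is admissible, there is a standard Brownian motion $\bm B$, independent of $\bm\xi$, such that $\bm\Delta_n^S=O(r_n)$ a.s.
\item[\rm(ii)] If $\{r_n\}$ is not admissible, then for every joint construction of the walk and a standard Brownian motion $\bm B$,
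$$\limsup_{n\to\infty}\|\bm\Delta_n^S\|/r_n=\infty\quad a.s.$$
\item[\rm(iii)] If the series in \eqref{eq:adm} diverges, there is no Gaussian sequence $\{\bm g_n\}$, with any mean and covariance, such that $\bm S_n-n^\rho\bm\xi-\bm g_n=O(r_n)$ a.s.
\end{itemize}
\end{theorem}

For random step sizes, let $b_n\uparrow\infty$ be a rate of strong approximation for the $Z_k$ themselves. That is, for some i.i.d.\ standard normal variables $\zeta_k$,
\begin{equation}\label{eq:b}
\sum_{k=1}^n(Z_k-\mu_Z-\sigma_Z\zeta_k)=O(b_n)\quad a.s.
\end{equation}
By \cite{KMT,Ma}, the error in \eqref{eq:b} can be made $O(\log n)$ if $\ep e^{t|Z_1|}<\infty$ for some $t>0$, and $o(n^{1/q})$ if $\ep|Z_1|^q<\infty$ with $q>2$.

\begin{theorem}\label{th:general}
\begin{itemize}
\item[\rm(i)] Assume \eqref{eq:memory} and \eqref{eq:b}, and let $\{r_n\}$ be admissible. There are standard Brownian motions $\bm B,\bm W$ such that $\bm B,\bm W,\bm\xi$ are independent and
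$$\bm\Delta_n^S=O(r_n+n^{-\epsilon}\ell_n),\qquad\bm\Delta_n^T=O(r_n+n^{-\epsilon}\ell_n)+O(b_n)\quad a.s.$$
If \eqref{eq:b} holds with $o(b_n)$, then the last term is $o(b_n)$.
\item[\rm(ii)] For every $d\ge1$, $0<p<1$ and $0<\epsilon\le1$ there is a sequence $\{p_i\}$ satisfying \eqref{eq:memory} such that, in every joint construction,
$$\limsup_{n\to\infty}\frac{\|\bm\Delta_n^S\|}{n^{-\epsilon}\ell_n}>0\quad a.s.$$
\end{itemize}
\end{theorem}

Under the hypotheses of Theorem \ref{th:Zhang}, part (i) gives the error $o(n^{1/2-\tau})$ for any
$$\tau<\min\{2a,\ \epsilon-(\rho-1/2)^+,\ 1/2-1/q\},$$
and the critical regime is no longer an exception. For constant memory we obtain necessary and sufficient conditions for the classical rates.

\begin{corollary}\label{cor:KMT}
Let $p_i\equiv p<1$. Put $p_1^*=15/16$ and $p_d^*=(6d+1)/(8d)$ for $d\ge2$.
\begin{itemize}
\item[\rm(i)] A construction with $(\bm\Delta_n^S,\bm\Delta_n^T)=O(\log n)$ a.s.\ exists if and only if $p\le p_d^*$ and $\ep e^{t|Z_1|}<\infty$ for some $t>0$.
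\item[\rm(ii)] Let $q>2$. A construction with $(\bm\Delta_n^S,\bm\Delta_n^T)=o(n^{1/q})$ a.s.\ exists if and only if $1/q>1/2-2a$ and $\ep|Z_1|^q<\infty$.
\end{itemize}
\end{corollary}

The series in \eqref{eq:adm} appears because, when $\rho>1/2$, the conditional covariance of a step differs from its limit by a random term of order $n^{-a}$. If this term is built into the approximating process, the logarithmic rate holds for all $p<1$. For $\rho>1/2$ let
$$\chi_i=\lim_{n\to\infty}n^{-\rho}\sum_{k=1}^n\Big(\sigma_{k,i}^2-\frac1d\Big),\qquad
\Lambda(s)=\frac{I_d}d+\rho s^{\rho-1}{\rm diag}(\chi_1,\ldots,\chi_d).$$
The limits exist by Lemma \ref{lem:apriori}, and $\Lambda\equiv1$ when $d=1$.

\begin{theorem}\label{th:mixed}
Let $p_i\equiv p$ and $1/2<\rho<1$, and assume \eqref{eq:b}. There is a standard Brownian motion $(\bm B,\bm W)$ in $\mathbb R^{2d}$, independent of $(\bm\xi,\chi_1,\ldots,\chi_d)$, such that almost surely
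\begin{align*}
\bm S_n&=n^\rho\bm\xi-n^\rho\int_n^\infty s^{-\rho}\,d\bm B(s)\big(\Lambda(s)-\rho^2s^{2\rho-2}\bm\xi'\bm\xi\big)^{1/2}+O(\log n),\\
\bm T_n&=\mu_Z\bm S_n+\sigma_Z\int_1^nd\bm W(s)\Lambda(s)^{1/2}+O(\log n+b_n).
\end{align*}
Both matrices are positive definite for large $s$; where they are not, the square root is read as $0$.
\end{theorem}

\begin{remark}\rm
The constants in these $O(\cdot)$ terms are random and almost surely finite. We claim no tail bounds for them, and the final couplings are not adapted.
\end{remark}

\begin{remark}\rm
The upper bounds are proved by cutting time into blocks slightly longer than $\sqrt n$. On each block the steps are nearly independent, and Zaitsev's theorem \cite{Za} applies. The error made in one block is cancelled in the next by a drift. A second drift cancels the error in the covariance. Both drifts have finite energy, so they can be removed by Girsanov's theorem and Goldstein's coupling theorem \cite{Go}.

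Several ingredients have precedents. Kurtz \cite{Ku} applied the Koml\'os--Major--Tusn\'ady coupling to density dependent Markov chains, and Prodhomme \cite{Pr} applied it on successive time intervals. Adding a control and then paying for it through Girsanov's theorem is the generalized coupling method; see \cite{BKS} and its references. The energy needed to follow a Brownian path within a band was studied by Lifshits and Setterqvist \cite{LS} and Blinova and Lifshits \cite{BlL}, and Lemma \ref{lem:track} is a variant of the Markovian pursuit in \cite{LS}. The logarithmic lower bound uses the Erd\H os--R\'enyi argument \cite{ER}.
\end{remark}

\section{Applications to the RPW rule and the center of mass}

Consider first the RPW rule, in the notation of Section \ref{sec:RPW}. Let $\xi=\lim(W_n-nv)/n^\rho$ if $\rho>1/2$ and $\xi=0$ otherwise. Let $G$ be the one-dimensional process \eqref{eq:G}.

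\begin{theorem}\label{th:RPW}
Put $a=2(1-\rho)$ if $p_A=p_B$, and $a=1-\rho$ if $p_A\ne p_B$. Let $\{r_n\}$ be positive and non-decreasing. A construction with
$$W_n=nv+n^\rho\xi+\sigma G_n+O(r_n)\quad a.s.$$
exists if and only if \eqref{eq:adm} holds. In particular, the error $O(\log n)$ is attainable if and only if $p_A+p_B\le7/4$ or $p_A=p_B\le15/16$.
\end{theorem}

Next let $\bm C_n=n^{-1}\sum_{k=1}^n\bm T_k$ be the center of mass. The following bound sharpens the approximations in \cite[Theorem 4.1]{Zh}. We do not claim that it is optimal for $\bm C_n$ alone.

\begin{corollary}\label{cor:CM}
In the construction of Theorem \ref{th:general}(i),
$$\bm C_n=\frac{\mu_Zn^\rho\bm\xi}{1+\rho}+\frac1{n\sqrt d}\int_1^n\big(\sigma_Z\bm W(t)+\mu_Z\bm G_t\big)dt+O(r_n+n^{-\epsilon}\ell_n+b_n)\quad a.s.,$$
where the first term is omitted if $\rho\le1/2$.
\end{corollary}

\section{Proofs}

Throughout, $O(\cdot)$ and $o(\cdot)$ statements about random quantities hold almost surely.

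\subsection{Notation and lemmas}

We treat the ERW and the RPW rule together. Let $\bm v$ be a probability vector on $\Sigma$ with positive entries, and let $\bm1_e$, $e\in\Sigma$, be the standard basis of $\mathbb R^\Sigma$. Fix $n_0\ge2$. Let $\bm N_{n_0}$ be a random vector of non-negative integers with sum $n_0$, and for $n\ge n_0$ put
$$\bm N_{n+1}=\bm N_n+\bm1_{\bm\sigma_{n+1}},\qquad\bm X_n=\bm N_n-n\bm v,\qquad\bm\theta_n=\bm X_n/n.$$
We assume that the conditional law of $\bm\sigma_{n+1}$ given the past is
$$\bm q_n=\bm v+\rho_{n+1}\bm\theta_n,$$
where $|\rho_i|\le1$, $\rho<1$ and $\sum_{i\le n}(\rho_i-\rho)=O(n^{1-\epsilon})$. For the ERW, $\bm v$ is uniform and $\bm N_n$ counts the steps in each direction. By \eqref{eq:RPW}, the RPW urn indexed by its total number of balls is the case $d=1$, $\bm v=(v,1-v)$. We set $a=\kappa(1-\rho)$, with $\kappa=2$ if $d=1$ and $\bm v$ is uniform, and $\kappa=1$ otherwise.

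The process $\bm X_n$ takes values in $H=\{\bm x\in\mathbb R^\Sigma:\sum_ex_e=0\}$ and satisfies
\begin{equation}\label{eq:rec}
\bm X_{n+1}=(1+\rho_{n+1}/n)\bm X_n+\Delta\bm M_{n+1},\qquad\Delta\bm M_{n+1}=\bm1_{\bm\sigma_{n+1}}-\bm q_n.
\end{equation}
Summation by parts gives $\sum_{k\ge n}(\rho_{k+1}-\rho)/k=O(n^{-\epsilon})$. Hence, for some $C_0>0$,
\begin{equation}\label{eq:c}
\begin{split}
\gamma_n&:=\prod_{k=2}^{n-1}\Big(1+\frac{\rho_{k+1}}k\Big)=C_0n^\rho\big(1+O(n^{-\epsilon})\big),\\
c_n&:=\prod_{k=n}^\infty\frac{1+\rho_{k+1}/k}{1+\rho/k}=1+O(n^{-\epsilon}).
\end{split}
\end{equation}
Let $\{\zeta_n\}$ be i.i.d.\ standard normal and independent of the directions. On $\mathbb H=H\oplus\mathbb R^d$ define
$$\bm V_n=\sum_{n_0<k\le n}\bm\sigma_k\zeta_k,\qquad\bm R_n=(c_n\bm X_n,\bm V_n),\qquad A=\rho I_H\oplus0.$$
Then
\begin{equation}\label{eq:R}
\bm R_{n+1}=\bm R_n+\frac{\bm R_nA}n+\bm\eta_{n+1},\qquad
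\bm\eta_{n+1}=\big(c_{n+1}(\bm1_{\bm\sigma_{n+1}}-\bm q_n),\ \bm\sigma_{n+1}\zeta_{n+1}\big).
\end{equation}
If $\bm\sigma$ has law $\bm q$, the covariance of $(\bm1_{\bm\sigma}-\bm q,\bm\sigma\zeta)$ is $\Gamma(\bm q)=\Gamma_1(\bm q)\oplus\Gamma_2(\bm q)$, where
$$\Gamma_1(\bm q)={\rm diag}(\bm q)-\bm q'\bm q\ \text{ on }H,\qquad\Gamma_2(\bm q)={\rm diag}(q_{e_i}+q_{-e_i})_{i\le d}.$$
On the set $\{\bm q\ge\bm v/2\}$ this operator is uniformly positive definite, so its inverse and square root are Lipschitz in $\bm q$. Moreover
\begin{equation}\label{eq:kappa}
\|\Gamma(\bm q)-\Gamma(\bm v)\|\le C\|\bm q-\bm v\|^\kappa.
\end{equation}
Indeed, for $d=1$ we have $\Gamma_2=1$ and $\Gamma_1=2q_{e_1}q_{-e_1}I_H$, whose derivative vanishes at the uniform law.

\begin{lemma}\label{lem:apriori}
Let $\bar\rho=\rho\vee\frac23$. Then $\bm X_n=O(n^{\bar\rho})$. If $\rho>1/2$, the limit $\bm\Xi=\lim\bm X_n/n^\rho$ exists a.s. If in addition $\rho_i\equiv\rho$, then
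$$\bm X_n/n^\rho-\bm\Xi=O\big(n^{1/2-\rho}\sqrt{\log n}\big),\qquad\pr(\|\bm\Xi\|>x)\le C\exp\{-cx^{1/(1-\rho)}\}.$$
\end{lemma}
{\bf Proof.} By \eqref{eq:rec}, $\bm X_n/\gamma_n$ is a martingale with increments bounded by $Cn^{-\rho}$. If $\rho\le1/2$, the series $\sum n^{\rho-2/3}\Delta\bm M_n/\gamma_n$ converges, and Kronecker's lemma gives $\bm X_n=o(n^{2/3})$. If $\rho>1/2$, the martingale converges, and Azuma's inequality gives
$$\pr(\|\bm\Xi-C_0\bm X_n/\gamma_n\|>x)\le C\exp\{-cx^2n^{2\rho-1}\}.$$
The rate of convergence follows from the Borel--Cantelli lemma and \eqref{eq:c} with $\epsilon=1$. For the tail bound take $x=n^{1-\rho}$ and use $\|\bm X_n\|\le2n$. $\Box$

\medskip
We put $\bm\Xi=\bm0$ when $\rho\le1/2$.

\begin{lemma}\label{lem:Zaitsev} {\rm(Zaitsev \cite[Theorem 3]{Za})}
Let $\bm\eta_1,\ldots,\bm\eta_L$ be independent centered vectors in a Euclidean space, with $\ep e^{\|\bm\eta_i\|}\le K$ and covariances at least $K^{-1}I$. They can be constructed together with independent centered Gaussian vectors $\bm g_i$ having the same covariances, so that
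$$\ep\exp\Big\{c\max_{k\le L}\Big\|\sum_{i\le k}(\bm\eta_i-\bm g_i)\Big\|\Big\}\le(eL)^C.$$
Here $c,C>0$ depend only on $K$ and the dimension.
\end{lemma}
The hypotheses imply the multi-dimensional Bernstein condition with parameter $2K^2$. The laws therefore lie in a class $\mathcal A_d(\tau)$ with $\tau=\tau(K)$, as the cited theorem requires; see \cite[Section 3]{Za}.

\begin{lemma}\label{lem:exact}
Let $\bm U$ be a random vector and $Y=(Y_n)$ a sequence of random elements of a Polish space. Let $\nu$ be a law on the sequence space with trivial tail $\sigma$-field. Suppose that the law of $(\bm U,Y)$ is absolutely continuous with respect to $\mu\otimes\nu$ for some probability measure $\mu$. Then there is a sequence $Y'$ with law $\nu$, independent of $\bm U$, such that almost surely $Y_n'=Y_n$ for all large $n$.
\end{lemma}
{\bf Proof.} Dividing the joint density by its first marginal, we may take $\mu$ to be the law of $\bm U$. The density $f$ then satisfies $\int f(\bm u,y)\nu(dy)=1$. By reverse martingale convergence, $\ep_\nu[f(\bm u,\cdot)\mid y_k,k\ge n]\to1$ in $L^1(\nu)$ for $\mu$-almost all $\bm u$. So the total variation distance between the law of $(\bm U,Y_k)_{k\ge n}$ and its counterpart under $\mu\otimes\nu$ tends to $0$. Goldstein's theorem \cite{Go} states that two random sequences can be coupled to agree eventually, with probability one, if the total variation distance between their laws from time $n$ on tends to $0$. Apply it to the sequences $(\bm U,Y_k)_k$. $\Box$

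\begin{lemma}\label{lem:track}
Let $\bm D(t)$, $t\ge t_0>0$, be a continuous local martingale in a Euclidean space, with $\bm D(t_0)=\bm0$ and $d\,{\rm tr}\langle\bm D\rangle_t=\varsigma_t\,dt$. Suppose that $\sup_tt^{2a_0}\varsigma_t<\infty$ a.s.\ for some $a_0>0$. Let $r$ be a positive, non-decreasing, piecewise linear continuous function with $\int_{t_0}^\infty t^{-4a_0}r(t)^{-2}dt<\infty$. Then there is a progressively measurable process $\bm u$ such that, almost surely,
$$\int_{t_0}^\infty\|\bm u(t)\|^2dt<\infty\qquad\text{and}\qquad\Big\|\bm D(t)-\int_{t_0}^t\bm u(s)ds\Big\|<r(t)\quad\text{for all }t\ge t_0.$$
\end{lemma}
{\bf Proof.} Consider the equation
$$\bm U(t)=\bm D(t)-\int_{t_0}^t\bm u(s)ds,\qquad\bm u=2\varsigma\bm f,\qquad\bm f=\frac{\bm U}{r^2-\|\bm U\|^2}.$$
For each path this is an ordinary differential equation for $\bm U-\bm D$ with a locally Lipschitz coefficient. It has a unique adapted solution up to the time $\tau$ at which $\|\bm U\|/r$ first reaches $1$.

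Let $\Phi=-\ln(1-\|\bm U\|^2/r^2)\ge0$. As a function of $(t,\bm U)$ it is non-increasing in $t$, and its gradient is $2\bm f$. Half the norm of its Hessian is
$$\frac1{r^2-\|\bm U\|^2}+2\|\bm f\|^2\le\frac1{r^2}+3\|\bm f\|^2.$$
The drift of $\Phi$ is therefore at most $\varsigma(r^{-2}-\|\bm f\|^2)$. Since $t^{-2a_0}$ decreases, It\^o's formula gives, for $t<\tau$,
$$t^{-2a_0}\Phi(t)+\int_{t_0}^ts^{-2a_0}\varsigma_s\|\bm f(s)\|^2ds\le\int_{t_0}^\infty\frac{s^{-2a_0}\varsigma_s}{r(s)^2}ds+m(t),$$
where $m$ is a continuous local martingale on $[t_0,\tau)$. The integral on the right is a.s.\ finite, so almost every path of $m$ is bounded below. Being a time-changed Brownian motion, $m$ then has a finite limit at $\tau$. Thus the left side is bounded on $[t_0,\tau)$. This forces $\tau=\infty$, and
$$\int_{t_0}^\infty\|\bm u\|^2ds\le4\sup_t(t^{2a_0}\varsigma_t)\int_{t_0}^\infty s^{-2a_0}\varsigma_s\|\bm f\|^2ds<\infty.\qquad\Box$$

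\subsection{Proof of the Gaussian approximation}

Fix $\alpha$ with $2<\alpha<2/\bar\rho$, so that $\alpha<3$. For $j\ge0$ put
$$t_j=n_0+\lfloor j^\alpha\rfloor,\qquad L_j=t_{j+1}-t_j,\qquad\omega_j=\frac{\sqrt{L_j\log j}}{t_j}+L_jt_j^{\bar\rho-2}.$$
Then $L_j\asymp j^{\alpha-1}$ and $L_j\omega_j=O(j^{(\alpha-3)/2}\sqrt{\log j}+j^{\alpha\bar\rho-2})$. Hence, for some $\delta>0$,
\begin{equation}\label{eq:blocks}
\sum_j\frac{(\log j)^2}{L_j}<\infty,\qquad L_j\omega_j=o(j^{-\delta}).
\end{equation}
Let $\psi$ be the nearest-point projection of $H$ onto the closed ball of radius $\min_ev_e/2$ about $\bm0$. For $t_j\le n<t_{j+1}$ and $n\le t<n+1$, put
$$\bm q_n^*=\bm v+\rho_{n+1}\psi(\bm\theta_{t_j}),\qquad\Gamma_t^*=c_{n+1}^2\Gamma_1(\bm q_n^*)\oplus\Gamma_2(\bm q_n^*).$$
We have $\bm q_n^*\ge\bm v/2$, and $\psi(\bm\theta_{t_j})=\bm\theta_{t_j}$ for large $j$ by Lemma \ref{lem:apriori}.

\begin{lemma}\label{lem:block}
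There are a filtration $(\mathscr G_t)_{t\ge t_0}$ and a standard $(\mathscr G_t)$-Brownian motion $\widetilde{\bm B}$ in $\mathbb H$, started from $\bm0$ at time $t_0$, such that $\bm R_{t_j}$ is $\mathscr G_{t_j}$-measurable and the following holds. Put $\bm J(t)=\int_{t_0}^td\widetilde{\bm B}(s)(\Gamma_s^*)^{1/2}$ and
$$\bm E_j(n)=\bm R_n-\bm R_{t_j}-\frac{n-t_j}{t_j}\bm R_{t_j}A-\big(\bm J(n)-\bm J(t_j)\big).$$
Then $\max_{t_j\le n\le t_{j+1}}\|\bm E_j(n)\|=O(\log j)$.
\end{lemma}
{\bf Proof.} {\em Step 1. Variation within a block.} By \eqref{eq:rec},
$$\bm\theta_{n+1}-\bm\theta_n=\frac{\Delta\bm M_{n+1}-(1-\rho_{n+1})\bm\theta_n}{n+1}.$$
The sequence $c_n\bm\theta_n$ satisfies the same recursion with $c_{n+1}\Delta\bm M_{n+1}$ and $\rho$. Azuma's maximal inequality, the Borel--Cantelli lemma and Lemma \ref{lem:apriori} give
\begin{equation}\label{eq:osc}
\max_{t_j\le n\le t_{j+1}}\Big(\|\bm\theta_n-\bm\theta_{t_j}\|+\Big\|\frac{\bm R_nA}n-\frac{\bm R_{t_j}A}{t_j}\Big\|\Big)=O(\omega_j).
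\end{equation}

{\em Step 2. Independent steps.} Generate the chain together with directions $\bm\sigma_n^*$ as follows. Let $\mathscr F_n$ be generated by $\bm N_{n_0}$ and $(\bm\sigma_k,\bm\sigma_k^*,\zeta_k)$, $n_0<k\le n$. Given $\mathscr F_n$, let $(\bm\sigma_{n+1},\bm\sigma_{n+1}^*)$ be a maximal coupling of $\bm q_n$ and $\bm q_n^*$, and draw $\zeta_{n+1}$ independently. Define $\bm\eta_{n+1}^*$ as in \eqref{eq:R} with $\bm\sigma_{n+1}^*$ and $\bm q_n^*$. Given $\mathscr F_{t_j}$, the vectors $\bm\eta_{n+1}^*$, $t_j\le n<t_{j+1}$, are independent and centered, with covariances $\Gamma_n^*$.

Let $\nu_j$ be the number of $n\in[t_j,t_{j+1})$ with $\bm\sigma_{n+1}\ne\bm\sigma_{n+1}^*$. The sum of the conditional probabilities of these events is
$$\pi_j=\frac12\sum_{t_j\le n<t_{j+1}}\|\bm q_n-\bm q_n^*\|_1=O(L_j\omega_j)=o(j^{-\delta}).$$
Successive conditioning gives $\ep\exp\{\lambda\nu_j-(e^\lambda-1)\pi_j\}\le1$. Taking $e^\lambda=j^\delta$, we get
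$$\pr(\nu_j\ge2/\delta,\ \pi_j\le j^{-\delta})\le ej^{-2}.$$
Hence $\nu_j=O(1)$. Since $\zeta_n=O(\sqrt{\log n})$, it follows that
\begin{equation}\label{eq:freeze}
\sum_{t_j<n\le t_{j+1}}\|\bm\eta_n-\bm\eta_n^*\|=O(\sqrt{\log j}).
\end{equation}

{\em Step 3. Gaussian steps.} For each of the finitely many values of $\bm\theta_{t_j}$, apply Lemma \ref{lem:Zaitsev} to the conditional law of $(\bm\eta_n^*)_{t_j<n\le t_{j+1}}$. The constant $K$ does not depend on $j$ or on that value. Standardize the Gaussian vectors and interpolate their partial sums by independent Brownian bridges. This gives a joint law of the $\bm\eta_n^*$ and a standard Brownian motion on $[0,L_j]$.

Using a fresh uniform variable $\upsilon_j$, sample $\widetilde{\bm B}(t_j+\cdot)-\widetilde{\bm B}(t_j)$ from its conditional law given $\bm\theta_{t_j}$ and these $\bm\eta_n^*$. For $t_j\le t<t_{j+1}$ let
$$\mathscr G_t=\mathscr F_{t_j}\vee\sigma(\upsilon_i,\ i<j)\vee\sigma(\widetilde{\bm B}(s),\ s\le t).$$
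This is a filtration. Given $\mathscr G_{t_j}$, the $j$th piece of $\widetilde{\bm B}$ is a standard Brownian motion, so $\widetilde{\bm B}$ is a $(\mathscr G_t)$-Brownian motion. Lemma \ref{lem:Zaitsev} and the Borel--Cantelli lemma give
$$\max_{t_j\le n\le t_{j+1}}\Big\|\sum_{t_j<k\le n}\bm\eta_k^*-\big(\bm J(n)-\bm J(t_j)\big)\Big\|=O(\log j).$$
Together with \eqref{eq:R} and \eqref{eq:blocks}--\eqref{eq:freeze}, this proves the lemma. $\Box$

\medskip
Write $\bm E_j=\bm E_j(t_{j+1})$, which is $\mathscr G_{t_{j+1}}$-measurable. Let $\bm E_{-1}$ be a standard normal vector in $\mathbb H$, independent of everything constructed so far, and adjoin it to every $\mathscr G_t$.

\begin{proposition}\label{prop:upper}
Let $\{r_n\}$ be admissible, and suppose also that $\sum n^{-4\epsilon}r_n^{-2}<\infty$. There is a standard Brownian motion $(\bm B^H,\bm W)$ in $\mathbb H$, independent of $\bm\Xi$, such that
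$$c_n\bm X_n=n^\rho\bm\Xi+\bm G_n^H\Gamma_1(\bm v)^{1/2}+O(r_n),\qquad\bm V_n=\bm W(n)\Gamma_2(\bm v)^{1/2}+O(r_n),$$
where $\bm G^H$ is defined from $\bm B^H$ by \eqref{eq:G}. If $\rho>1/2$, then $\bm\Xi$ has a density on $H$.
\end{proposition}
{\bf Proof.} Let $a_0=\min\{\kappa(1-\bar\rho),\epsilon\}$. If $\bar\rho\ne\rho$, then $4\kappa(1-\bar\rho)>1$. So in all cases $\sum n^{-4a_0}r_n^{-2}<\infty$. Choose $\lambda$ with $(1/2-2a_0)^+<\lambda<1/2$. Replacing $r_n$ by $r_n\wedge n^\lambda$ preserves the hypotheses, so we assume $r_n\le n^\lambda$. Let $r(t)$ be the linear interpolation of $\{r_n\}$, and write $\Gamma=\Gamma(\bm v)$.

{\em Step 1. Cancelling the errors.} Let $\bm D=\bm J-\widetilde{\bm B}\Gamma^{1/2}$. By \eqref{eq:c}, \eqref{eq:kappa} and Lemma \ref{lem:apriori},
$$\|(\Gamma_t^*)^{1/2}-\Gamma^{1/2}\|=O(t^{-a_0}).$$
Lemma \ref{lem:track} gives a process $\bm u$ of finite energy such that $\bm U(t)=\bm D(t)-\int_{t_0}^t\bm u\,ds$ satisfies $\|\bm U(t)\|<r(t)$. For $t_j\le t\le t_{j+1}$ define
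\begin{equation}\label{eq:Y}
\bm Y(t)=\bm R_{t_j}+\frac{t-t_j}{t_j}\bm R_{t_j}A+\bm J(t)-\bm J(t_j)-\frac{t_{j+1}-t}{L_j}\bm E_{j-1}-\bm U(t).
\end{equation}
At $t_{j+1}$ the formulas for the two adjacent blocks both give $\bm R_{t_{j+1}}-\bm E_j-\bm U(t_{j+1})$. So $\bm Y$ is continuous and adapted. By Lemma \ref{lem:block},
\begin{equation}\label{eq:RY}
\bm R_n-\bm Y(n)=O(\log n+r_n)=O(r_n).
\end{equation}
Differentiating \eqref{eq:Y} gives
\begin{equation}\label{eq:SDE}
d\bm Y(t)=\frac{\bm Y(t)A}tdt+d\widehat{\bm B}(t)\Gamma^{1/2},\qquad\widehat{\bm B}(t)=\widetilde{\bm B}(t)+\int_{t_0}^t\bm h(s)ds,
\end{equation}
where $\bm h$ is progressively measurable and, on $[t_j,t_{j+1})$,
$$\bm h(t)\Gamma^{1/2}=\Big(\frac{\bm R_{t_j}}{t_j}-\frac{\bm Y(t)}t\Big)A+\frac{\bm E_{j-1}}{L_j}+\bm u(t).$$
The oscillation of $\bm J$ over the $j$th block is $O(\sqrt{L_j\log j})$, and $\bm R_{t_j}A=O(t_j^{\bar\rho})$. By \eqref{eq:Y}, the first term on the right is therefore $O(\omega_j+r(t)/t)=O(L_j^{-1}+t^{\lambda-1})$. The second is $O(L_j^{-1}\log j)$. From \eqref{eq:blocks} and $\lambda<1/2$ we conclude that
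$$\int_{t_0}^\infty\|\bm h(t)\|^2dt<\infty\quad a.s.$$

{\em Step 2. Absolute continuity.} Switch off $\bm h$ when its energy reaches $k$, and call the resulting process $\widehat{\bm B}^{(k)}$. By the theorems of Novikov and Girsanov, there is a measure equivalent to $\pr$, and equal to it on $\mathscr G_{t_0}$, under which $\widehat{\bm B}^{(k)}$ is a Brownian motion independent of $\mathscr G_{t_0}$. Also $\pr(\widehat{\bm B}^{(k)}=\widehat{\bm B})\to1$, and $\bm Y(t_0)=\bm R_{t_0}-\bm E_{-1}$ has a density. Hence
\begin{equation}\label{eq:ac}
{\rm Law}\big(\bm Y(t_0),\widehat{\bm B}\big)\ll\text{Lebesgue}\otimes\text{Wiener}.
\end{equation}

Let $\nu$ be the law of $(\bm G_t^H,\bm W(t))\Gamma^{1/2}$, $t\ge t_0$, for a standard Brownian motion $(\bm B^H,\bm W)$. If $\rho\le1/2$, this process solves the linear equation in \eqref{eq:SDE} with a Brownian driver and an independent non-degenerate Gaussian initial value. So \eqref{eq:ac} gives ${\rm Law}(\bm Y)\ll\nu$.

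Suppose $\rho>1/2$, and let the subscripts $1,2$ denote the components in $H$ and $\mathbb R^d$. Solving \eqref{eq:SDE} and using \eqref{eq:RY} with $r_n=o(n^\rho)$, we find
\begin{align*}
\bm\Xi&=t_0^{-\rho}\bm Y_1(t_0)+\int_{t_0}^\infty s^{-\rho}d\widehat{\bm B}_1(s)\Gamma_1(\bm v)^{1/2},\\
\bm Y_1(t)-t^\rho\bm\Xi&=-t^\rho\int_t^\infty s^{-\rho}d\widehat{\bm B}_1(s)\Gamma_1(\bm v)^{1/2}.
\end{align*}
For fixed $\widehat{\bm B}$, the map $\bm Y_1(t_0)\mapsto\bm\Xi$ is affine and invertible. So \eqref{eq:ac} remains true with $\bm\Xi$ in place of $\bm Y_1(t_0)$, and in particular $\bm\Xi$ has a density.

Thus, in all regimes, $\bm Y^\circ(t)=\bm Y(t)-(t^\rho\bm\Xi,\bm0)$ satisfies ${\rm Law}(\bm\Xi,\bm Y^\circ)\ll\mu\otimes\nu$. Here $\mu$ is the point mass at $\bm0$ or the standard normal law.

{\em Step 3. Exact coupling.} Regard a path as the sequence of its restrictions to the intervals $[n,n+1]$. The clocks in \eqref{eq:timechange} tend to infinity and Brownian motion has a trivial tail $\sigma$-field, so $\nu$ has a trivial tail $\sigma$-field. By Lemma \ref{lem:exact}, $\bm Y^\circ$ eventually coincides with a process of law $\nu$ that is independent of $\bm\Xi$. Sample $(\bm B^H,\bm W)$ from its conditional law given that process. The result now follows from \eqref{eq:RY}. $\Box$

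\bigskip
{\bf Proof of Theorems \ref{th:main}(i) and \ref{th:general}(i).} Let $\bm x\Pi=\sum_{e\in\Sigma}x_ee$. For the ERW,
$$\bm S_n=\bm X_n\Pi,\qquad\bm\xi=\bm\Xi\Pi,\qquad\Pi'\Gamma_1(\bm v)\Pi=\Gamma_2(\bm v)=I_d/d.$$
The sequence $r_n+n^{(1/2-\epsilon)^+}$ satisfies the hypotheses of Proposition \ref{prop:upper} and is $O(r_n+n^{-\epsilon}\ell_n)$. Apply the proposition with this sequence, and put $\bm B=\sqrt d\,\bm B^H\Gamma_1(\bm v)^{1/2}\Pi$. Dividing by $c_n$ changes the approximating process by $O(n^{-\epsilon}\ell_n)$. Hence
$$\bm\Delta_n^S=O(r_n+n^{-\epsilon}\ell_n),\qquad\bm V_n-\bm W(n)/\sqrt d=O(r_n+n^{-\epsilon}\ell_n).$$
For $\epsilon=1$ we have $n^{-\epsilon}\ell_n\to0$, which proves Theorem \ref{th:main}(i).

To introduce the step sizes, take independent copies $(Z_{e,i},\zeta_{e,i})_{i\ge1}$, $e\in\Sigma$, of the coupling \eqref{eq:b}, independent of the directions. If step $k$ is the $i$th step in direction $e$, set $(Z_k,\zeta_k)=(Z_{e,i},\zeta_{e,i})$. Given the directions, each of $\{Z_k\}$ and $\{\zeta_k\}$ is i.i.d.\ with the required law. Moreover
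\begin{equation}\label{eq:steps}
\bm T_n-\mu_Z\bm S_n-\sigma_Z\bm V_n=\sum_{e\in\Sigma}e\sum_{i\le N_{n,e}}(Z_{e,i}-\mu_Z-\sigma_Z\zeta_{e,i})+O(1)=O(b_n),
\end{equation}
and this is $o(b_n)$ if the error in \eqref{eq:b} is. The sequence $(\bm\sigma_k,\zeta_k)$ has the same law here as in Proposition \ref{prop:upper}. Gluing the two constructions along this sequence completes the proof. $\Box$

\subsection{Proof of the lower bounds}

In this subsection $\bm v$ is uniform or $d=1$. Let $S_n=X_{n,e_1}-X_{n,-e_1}$, which for the ERW is the first coordinate of $\bm S_n$. Let $\xi=\Xi_{e_1}-\Xi_{-e_1}$, and let $\sigma_0^2$ be the variance of the first coordinate of a step with law $\bm v$. Let $B$ be any real standard Brownian motion on the same space, define $G$ by \eqref{eq:G}, and put
$$y_t=t^\rho\xi+\sigma_0G_t.$$
Then $dy_t=\rho t^{-1}y_t\,dt+\sigma_0dB(t)$ and $y_t/t\to0$. For a sequence $x$ write $\nabla x_i=x_i-x_{i-1}-\rho x_{i-1}/(i-1)$. We shall use two facts. First,
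\begin{equation}\label{eq:nablay}
\nabla y_i=\sigma_0\big(B(i)-B(i-1)\big)+O(i^{-1}\sqrt{\log i}).
\end{equation}
Second, for every interval of integers $I\subset(2^k,2^{k+1}]$,
\begin{equation}\label{eq:nabla}
\Big|\sum_{i\in I}\nabla x_i\Big|\le3\max_{2^k\le n\le2^{k+1}}|x_n|.
\end{equation}

{\bf Proof of Theorem \ref{th:main}(ii) and (iii).}

{\em Step 1. The logarithmic bound.} Let $l=\lfloor\sigma_0^2\ln n/50\rfloor$. For large $n$,
$$\pr(\sigma_0B(l)\ge5l)\ge\exp\{-25l/\sigma_0^2\}\ge n^{-1/2}.$$
The interval $[n/2,n]$ contains at least $n/(3l)$ non-overlapping intervals of length $l$ with integer ends. By the Borel--Cantelli lemma, for all large $n$ the process $\sigma_0B$ increases by at least $5l$ over one of them. Over that interval $y$ increases by at least $4l$, and $S$ by at most $2l$. Thus $\max_{k\le n}|S_k-y_k|\ge l$ for all large $n$. Since $\{r_n\}$ is non-decreasing, (ii) follows when $\liminf r_n/\log n=0$.

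{\em Step 2. The conditional variance.} From now on suppose that the series in \eqref{eq:adm} diverges. Then $a\le1/4$, so $\rho\ge3/4$. The variables $\nabla S_i$ are bounded martingale differences, and the conditional variance of $\nabla S_{n+1}$ is
\begin{equation}\label{eq:var}
q_{n,e_1}+q_{n,-e_1}-(q_{n,e_1}-q_{n,-e_1})^2=\sigma_0^2+(\Theta+o(1))n^{-a},
\end{equation}
where
$$\Theta=\begin{cases}-\rho^2\xi^2,&d=1,\ \bm v\text{ uniform},\\
-2\rho(v_{e_1}-v_{-e_1})\xi,&d=1,\ \bm v\text{ not uniform},\\
\rho(\Xi_{e_1}+\Xi_{-e_1}),&d\ge2.\end{cases}$$
By Proposition \ref{prop:upper}, $\bm\Xi$ has a density on $H$, so $\Theta$ has no atoms. By Lemma \ref{lem:apriori}, $\pr(|\Theta|>x)\le C\exp\{-cx^{1/a}\}$. Since $1/a\ge4$,
\begin{equation}\label{eq:light}
\ep e^{\lambda\Theta^2}<\infty\quad\text{for every }\lambda>0.
\end{equation}

{\em Step 3. A statistic that is insensitive to errors $O(r_n)$.} Cauchy condensation gives $\sum_k2^{k(1-4a)}r_{2^{k+1}}^{-2}=\infty$. Choose $\lambda_k\to\infty$ so slowly that this series still diverges when its $k$th term is divided by $\lambda_k$. Let $h_k$ be the least of $1,2,4,\ldots$ with
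$$h_k\ge\lambda_k2^{2ak}r_{2^{k+1}}^2,$$
and put $m_k=2^k/h_k$ and $w_k=2^{-2ak}m_k$. Then $\sum w_k=\infty$. The terms with $m_k<k^2$ have a finite sum, so $\sum_{k\in\mathcal K}w_k=\infty$, where $\mathcal K=\{k:2^k\ge n_0,\ m_k\ge k^2\}$. In the rest of this proof $k$ runs over $\mathcal K$.

Split $(2^k,2^{k+1}]$ into $m_k$ intervals $I$ of length $h_k$. For a sequence $u=(u_i)$ define
$$Q_k(u)=2^{-k}\sum_I\Big(\sum_{i\in I}u_i\Big)^2,\qquad
F_K(u)=\frac1{\bar w_K}\sum_{k\le K}w_k2^{ak}\big(Q_k(u)-\sigma_0^2\big),$$
where $\bar w_K=\sum_{k\le K}w_k$. Suppose that two sequences $u,u'$ satisfy
\begin{equation}\label{eq:close}
Q_k(u)=O(1),\qquad\max_I\Big|\sum_{i\in I}(u_i-u_i')\Big|=O(r_{2^{k+1}}).
\end{equation}
Since $Q_k^{1/2}$ is a seminorm,
$$|Q_k(u)^{1/2}-Q_k(u')^{1/2}|=O\big(r_{2^{k+1}}h_k^{-1/2}\big)=o(2^{-ak}).$$
Hence \eqref{eq:close} implies $F_K(u)-F_K(u')\to0$.

{\em Step 4. The limit of the statistic.} Let $(u_i)$ be martingale differences with bounded fourth moments and conditional variances $s_i^2$. Put
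$$\delta_k=Q_k(u)-2^{-k}\sum_{2^k<i\le2^{k+1}}s_i^2.$$
The variables $(\sum_Iu_i)^2-\sum_Is_i^2$ are martingale differences along the successive intervals $I$. Their second moments are at most $Ch_k^2$ by Burkholder's inequality. So the $\delta_k$ are martingale differences with $\ep\delta_k^2\le C/m_k\le C/k^2$, and $\delta_k\to0$ a.s. Furthermore
$$\sum_k\frac{\ep(w_k2^{ak}\delta_k)^2}{\bar w_k^2}\le C\sum_k\frac{w_k}{\bar w_k^2}<\infty.$$
By martingale convergence and Kronecker's lemma, $\bar w_K^{-1}\sum_{k\le K}w_k2^{ak}\delta_k\to0$ a.s. Apply this to $\nabla S$, using \eqref{eq:var}, and to $u_i^B=\sigma_0(B(i)-B(i-1))$. We obtain $Q_k(\nabla S)\to\sigma_0^2$ and
\begin{equation}\label{eq:limits}
F_K(\nabla S)\to\Theta\int_1^2x^{-a}dx,\qquad F_K(u^B)\to0\quad a.s.
\end{equation}
On the event $\{S_n-y_n=O(r_n)\}$, the pair $\nabla S,u^B$ satisfies \eqref{eq:close}. This follows from \eqref{eq:nabla} and \eqref{eq:nablay}, since the remainders in \eqref{eq:nablay} add up over $I$ to $O(\sqrt k/m_k)=O(1)$. So $\Theta=0$ on this event, which therefore has probability zero. This proves (ii).

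{\em Step 5. Arbitrary Gaussian sequences.} Suppose that $S_n-n^\rho\xi-g_n=O(r_n)$ a.s.\ for a Gaussian sequence $g$. Since $\nabla i^\rho=O(i^{\rho-2})$, the pair $\nabla S,\nabla g$ satisfies \eqref{eq:close}. By \eqref{eq:limits}, $\Theta$ is an almost sure limit of polynomials of degree at most $2$ in the $g_n$.

The sum of the Wiener chaoses of orders $0,1,2$ is closed under convergence in probability. Each of its elements has the form $c+\sum_i\{\alpha_i(N_i^2-1)+\beta_iN_i\}$, with independent standard normal $N_i$; see \cite[Chapters 3 and 6]{Ja}. Since $\Theta$ is not constant, one summand in its representation is nonzero, and that summand is independent of the rest. Hence $\ep e^{\lambda\Theta^2}=\infty$ for large $\lambda$. This contradicts \eqref{eq:light} and proves (iii). $\Box$

\bigskip
{\bf Proof of Theorem \ref{th:general}(ii).} Here $\sigma_0^2=1/d$. For $k\ge1$, split $(2^k,2^{k+1}]$ into $m_k=2^{\lceil\epsilon k\rceil}$ intervals of equal length. Let $s_i$ equal $+1$ and $-1$ on these intervals alternately, and let $s_1=s_2=0$. Take $\rho_i=\rho+\delta s_i$, with $\delta>0$ so small that all $p_i\in[0,1]$. Then \eqref{eq:memory} holds. Put
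$$\Psi_k(x)=\sum_{2^k<i\le2^{k+1}}s_i\nabla x_i.$$
By \eqref{eq:nabla}, $|\Psi_k(S)-\Psi_k(y)|\le3m_k\max_{2^k\le n\le2^{k+1}}|S_n-y_n|$. So it suffices to prove
\begin{equation}\label{eq:goal}
\limsup_{k\to\infty}|\Psi_k(S)-\Psi_k(y)|/\ell_{2^k}>0\quad a.s.
\end{equation}
By \eqref{eq:nablay}, the $\Psi_k(y)$ differ by $O(\sqrt k)$ from independent $N(0,2^k\sigma_0^2)$ variables. Hence
\begin{equation}\label{eq:Psiy}
\limsup_{k\to\infty}|\Psi_k(y)|\big/\sqrt{2^{k+1}\log k}=\sigma_0\quad a.s.
\end{equation}

For the walk, $\nabla S_i=\Delta M_i+\delta s_iS_{i-1}/(i-1)$. The $\Delta M_i$ are bounded martingale differences whose conditional variances tend to $\sigma_0^2$. Using $S_n/\gamma_n=S_{2^k}/\gamma_{2^k}+\sum_{2^k<i\le n}\Delta M_i/\gamma_i$, we get
\begin{equation}\label{eq:PsiS}
\Psi_k(S)=\delta f_{k,2^k}S_{2^k}+\sum_{2^k<i\le2^{k+1}}(s_i+\delta f_{k,i})\Delta M_i,\qquad f_{k,i}=\frac1{\gamma_i}\sum_{n=i}^{2^{k+1}-1}\frac{\gamma_n}n.
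\end{equation}
Uniformly in $i$, $f_{k,i}=f(i/2^k)+o(1)$, where $f(x)=x^{-\rho}\int_x^2t^{\rho-1}dt$.

Suppose $\rho\ge1/2$. The martingale sum in \eqref{eq:PsiS} is $O(\sqrt{2^k\log k})=o(\ell_{2^k})$ by Azuma's inequality, and so is $\Psi_k(y)$. On the other hand, $\limsup|S_{2^k}|/\ell_{2^k}>0$ a.s. For $\rho>1/2$ this holds because $\xi\ne0$ a.s. For $\rho=1/2$ it follows from part (i) and the law of the iterated logarithm for the Gaussian random walk $2^{-k/2}G_{2^k}$. This gives \eqref{eq:goal}.

Suppose $\rho<1/2$. Let $\widetilde M$ be the martingale with increments ${\rm sgn}(S_{2^k})(s_i+\delta f_{k,i})\Delta M_i$ for $2^k<i\le2^{k+1}$, where ${\rm sgn}(0)=1$. By \eqref{eq:PsiS},
$$|\Psi_k(S)|\ge\widetilde M_{2^{k+1}}-\widetilde M_{2^k}.$$
Since $m_k\to\infty$, we have $2^{-k}\sum_is_if_{k,i}\to0$. Therefore
$$2^{-k}\langle\widetilde M\rangle_{2^k}\to\sigma_*^2:=\sigma_0^2\Big(1+\delta^2\int_1^2f(x)^2dx\Big)>\sigma_0^2.$$
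By the Skorokhod embedding \cite[Theorem A.1]{HH}, we may write $\widetilde M_n=w(\tau_n)$ for a Brownian motion $w$. As the increments of $\widetilde M$ are bounded, $\tau_n-\langle\widetilde M\rangle_n=o(n)$. It follows that $\widetilde M_{2^k}=w(2^k\sigma_*^2)+o(\sqrt{2^k\log k})$. Hence $\limsup|\Psi_k(S)|/\sqrt{2^{k+1}\log k}\ge\sigma_*$ a.s., and \eqref{eq:goal} follows from \eqref{eq:Psiy}. $\Box$

\subsection{Proof of the conditionally Gaussian approximation}

{\bf Proof of Theorem \ref{th:mixed}.} We start from Lemma \ref{lem:block}, where now $c_n=1$. For $\bm x\in H$ put $\Gamma(t,\bm x)=\Gamma(\bm v+\rho\psi(t^{\rho-1}\bm x))$, a Lipschitz function of $t^{\rho-1}\bm x$. Write $t^A=t^\rho I_H\oplus I_d$. This operator commutes with all the covariances below. The superscripts $(1),(2)$ denote components in $H$ and $\mathbb R^d$.

{\em Step 1. Endpoints and bridges.} For $t_j\le t\le t_{j+1}$ let
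$$\bm z_j=\bm R_{t_j}t_j^{-A},\qquad\bm I_j(t)=\int_{t_j}^td\widetilde{\bm B}(s)s^{-A},\qquad K_j(t)=\int_{t_j}^ts^{-2A}ds,\qquad K_j=K_j(t_{j+1}).$$
On this block $\Gamma_t^*$ equals $\Gamma_{(j)}:=\Gamma(t_j,\bm z_j^{(1)})$. Taylor's formula and integration by parts show that
$$\bm z_jn^A-\bm R_{t_j}-\frac{n-t_j}{t_j}\bm R_{t_j}A\qquad\text{and}\qquad\bm I_j(n)n^A-\big(\widetilde{\bm B}(n)-\widetilde{\bm B}(t_j)\big)$$
are $O(L_j\omega_j)$ on the block. So Lemma \ref{lem:block} gives
\begin{equation}\label{eq:mix1}
\bm R_n=\big(\bm z_j+\bm I_j(n)\Gamma_{(j)}^{1/2}\big)n^A+O(\log j),\qquad t_j\le n\le t_{j+1}.
\end{equation}
Define $\bm y_0=\bm E_{-1}$ and
$$\bm y_{j+1}=\bm z_j+\bm I_j(t_{j+1})\Gamma_{(j)}^{1/2},\qquad\bm\beta_j(t)=\bm I_j(t)-\bm I_j(t_{j+1})K_j^{-1}K_j(t).$$
Given $\mathscr G_{t_j}$, the vector $\bm y_{j+1}$ has law $N(\bm z_j,K_j\Gamma_{(j)})$, and $\bm\beta_j$ is an independent Gaussian bridge with a fixed law. By \eqref{eq:mix1},
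\begin{equation}\label{eq:mix2}
(\bm z_j-\bm y_j)t_j^A=O(\log j),
\end{equation}
so $\bm y_j^{(1)}\to\bm\Xi$. Define a continuous process $\overline{\bm B}$, with $\overline{\bm B}(t_0)=\bm0$, by
\begin{equation}\label{eq:Bbar}
\int_{t_j}^td\overline{\bm B}(s)s^{-A}=(\bm y_{j+1}-\bm y_j)\Gamma(t_j,\bm\Xi)^{-1/2}K_j^{-1}K_j(t)+\bm\beta_j(t),\quad t_j\le t\le t_{j+1}.
\end{equation}
Integrals against $\overline{\bm B}$ are understood pathwise, through integration by parts.

{\em Step 2. Absolute continuity.} We show that
\begin{equation}\label{eq:ac2}
{\rm Law}(\bm\Xi,\overline{\bm B})\ll N(\bm0,I_H)\otimes\text{Wiener}.
\end{equation}
Define a second law $\mathsf Q$ for $(\bm y_j,\bm\beta_j)_{j\ge0}$. Take standard normal vectors $\bm x\in H$ and $\bm y_0^{(2)}\in\mathbb R^d$ and the bridges $\bm\beta_j$, all independent. Given these, let the increments $\bm y_{j+1}-\bm y_j$ be independent with laws $N(\bm0,K_j\Gamma(t_j,\bm x))$. Determine $\bm y_0^{(1)}$ by $\lim\bm y_j^{(1)}=\bm x$. Under $\mathsf Q$, formula \eqref{eq:Bbar} yields a Brownian motion independent of $\bm x$. So it suffices to show that the law of $(\bm y_j,\bm\beta_j)_{j\ge0}$ is absolutely continuous with respect to $\mathsf Q$.

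Let $\varphi(\cdot\,;C)$ be the density of $N(\bm0,C)$. Under $\mathsf Q$, the density of $(\bm y_0,\ldots,\bm y_k)$ is
$$\tilde f_k=\varphi(\bm y_0^{(2)};I)\int_H\varphi(\bm x;I)\,\varphi\big(\bm x-\bm y_k^{(1)};C_k(\bm x)\big)\prod_{j<k}\varphi\big(\bm y_{j+1}-\bm y_j;K_j\Gamma(t_j,\bm x)\big)\,d\bm x.$$
Here $C_k(\bm x)$ is the sum over $j\ge k$ of the $H$-blocks of $K_j\Gamma(t_j,\bm x)$. Its eigenvalues are of order $t_k^{1-2\rho}$, uniformly in $\bm x$. Put
$$f_k=\varphi(\bm y_0;I)\prod_{j<k}\varphi(\bm y_{j+1}-\bm z_j;K_j\Gamma_{(j)}).$$
For an event $F$ determined by $\bm y_0,\ldots,\bm y_k$ and $\bm\beta_0,\ldots,\bm\beta_{k-1}$, conditioning successively on $\mathscr G_{t_{k-1}},\ldots,\mathscr G_{t_0}$ gives $\ep[1_F\tilde f_k/f_k]=\mathsf Q(F)$. Hence, for $c>0$,
$$\pr\Big(F,\ \inf_k\tilde f_k/f_k\ge c\Big)\le\mathsf Q(F)/c.$$
This extends to all events $F$ of the sequence by the monotone class theorem. It remains to prove that $\inf_k\tilde f_k/f_k>0$ a.s.

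Restrict the integral in $\tilde f_k$ to the ball $\|\bm x-\bm y_k^{(1)}\|\le t_k^{1/2-\rho}$. The integral of the first two factors over this ball is a.s.\ bounded away from $0$. For $\bm x$ in the ball and $j<k$, Lemma \ref{lem:apriori} and \eqref{eq:mix2} give $\|\bm x-\bm z_j^{(1)}\|=O(t_j^{1/2-\rho}\sqrt{\log j})$, uniformly in $\bm x$ and $k$. Therefore
\begin{equation}\label{eq:mix3}
\|\Gamma(t_j,\bm x)-\Gamma_{(j)}\|=O\big(t_j^{-1/2}\sqrt{\log j}\big).
\end{equation}
The same bound holds for $\bm x=\bm\Xi$. Let
$$\bm g_j=(\bm y_{j+1}-\bm z_j)(K_j\Gamma_{(j)})^{-1/2},\qquad\bm w_j=(\bm z_j-\bm y_j)(K_j\Gamma_{(j)})^{-1/2}.$$
The vector $\bm g_j$ is standard normal and independent of $\mathscr G_{t_j}$, so $\bm g_j=O(\sqrt{\log j})$. The vector $\bm w_j$ is $\mathscr G_{t_j}$-measurable and is $O(L_j^{-1/2}\log j)$. By \eqref{eq:mix3},
$$\ln\frac{\varphi(\bm y_{j+1}-\bm y_j;K_j\Gamma(t_j,\bm x))}{\varphi(\bm y_{j+1}-\bm z_j;K_j\Gamma_{(j)})}
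=-\bm g_j\bm w_j'-\frac12\|\bm w_j\|^2+O\big(t_j^{-1/2}(\log j)^{3/2}\big).$$
By \eqref{eq:blocks}, $\sum\|\bm w_j\|^2<\infty$, so the martingale transform $\sum\bm g_j\bm w_j'$ converges a.s. The remainders are summable because $\alpha>2$. Hence $\inf_k\tilde f_k/f_k>0$, and \eqref{eq:ac2} is proved.

{\em Step 3. Conclusion.} Write $\underline s=t_j$ for $s\in[t_j,t_{j+1})$. By \eqref{eq:Bbar}, for $t_j\le n\le t_{j+1}$,
\begin{align*}
&\bm y_0+\int_{t_0}^nd\overline{\bm B}(s)s^{-A}\Gamma(\underline s,\bm\Xi)^{1/2}-\big(\bm z_j+\bm I_j(n)\Gamma_{(j)}^{1/2}\big)\\
&\qquad=(\bm y_j-\bm z_j)\big(I-K_j^{-1}K_j(n)\big)+\bm\beta_j(n)\big(\Gamma(t_j,\bm\Xi)^{1/2}-\Gamma_{(j)}^{1/2}\big).
\end{align*}
Multiplied by $n^A$, this is $O(\log j)$, by \eqref{eq:mix2}, \eqref{eq:mix3} and $\bm\beta_j(n)n^A=O(\sqrt{L_j\log j})$. Using \eqref{eq:mix1} and $\bm y_j^{(1)}\to\bm\Xi$, we obtain
\begin{align*}
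\bm X_n&=n^\rho\bm\Xi-n^\rho\int_n^\infty s^{-\rho}d\overline{\bm B}^{(1)}(s)\Gamma_1(\underline s,\bm\Xi)^{1/2}+O(\log n),\\
\bm V_n&=\int_{t_0}^nd\overline{\bm B}^{(2)}(s)\Gamma_2(\underline s,\bm\Xi)^{1/2}+O(\log n).
\end{align*}
These relations survive any change of the increments of $\overline{\bm B}$ on a bounded interval. Apply Lemma \ref{lem:exact} to the increment paths on the intervals $[n,n+1]$, using \eqref{eq:ac2} and Kolmogorov's zero-one law. We may then assume that $\overline{\bm B}$ is a standard Brownian motion independent of $\bm\Xi$.

On the $j$th block, $\Gamma(\underline s,\bm\Xi)^{1/2}-\Gamma(s,\bm\Xi)^{1/2}=O(L_jt_j^{\rho-2})=O(L_j^{-1})$. By \eqref{eq:blocks} this difference is square integrable on $[t_0,\infty)$. Given $\bm\Xi$, replacing $\underline s$ by $s$ therefore causes Gaussian errors of bounded variance, which are $O(\sqrt{\log n})$. For large $s$,
$$\Gamma_2(s,\bm\Xi)=\Lambda(s),\qquad\Pi'\Gamma_1(s,\bm\Xi)\Pi=\Lambda(s)-\rho^2s^{2\rho-2}\bm\xi'\bm\xi.$$
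Define $d\bm W=d\overline{\bm B}^{(2)}$ and $d\bm B=d\overline{\bm B}^{(1)}\Gamma_1^{1/2}\Pi(\Pi'\Gamma_1\Pi)^{-1/2}$ for $s\ge t_0$, where $\Gamma_1=\Gamma_1(s,\bm\Xi)$, and use independent Brownian pieces on $[0,t_0]$. Given $\bm\Xi$, the pair $(\bm B,\bm W)$ is a standard Brownian motion. The theorem follows from $\bm S_n=\bm X_n\Pi$ and \eqref{eq:steps}. $\Box$

\subsection{Proof of the corollaries and applications}

{\bf Proof of Corollary \ref{cor:KMT}.} The sequence $\log n$ is admissible if and only if $a\ge1/4$, that is, $p\le p_d^*$. The sequence $n^{1/q}$ is admissible if and only if $1/q>1/2-2a$, and in that case $n^\lambda$ is admissible for some $\lambda<1/q$. Sufficiency follows from Theorem \ref{th:general}(i), and the conditions on $p$ are necessary by Theorem \ref{th:main}(ii).

For the moment conditions, note that $|Z_n|=\|\bm T_n-\bm T_{n-1}\|$, while the approximating process has increments $O(\sqrt{\log n})$. The two approximations therefore force $Z_n=O(\log n)$ and $Z_n=o(n^{1/q})$, respectively. By the second Borel--Cantelli lemma, $\sum\pr(|Z_1|>C\log n)<\infty$ for some $C$ in the first case, and $\sum\pr(|Z_1|>n^{1/q})<\infty$ in the second. These are the stated conditions. $\Box$

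\bigskip
{\bf Proof of Theorem \ref{th:RPW}.} Take $d=1$ and $\bm v=(v,1-v)$. In the notation used for the lower bounds, $S_{n+\alpha_0}=2(W_n-(n+\alpha_0)v)$ and $\sigma_0=2\sigma$. Shifting time by $\alpha_0$ changes the approximating process by $O(\sqrt{\log n})$. Neither a shift of the index nor the addition of $\sqrt{\log n}$ affects whether a sequence is admissible. So sufficiency follows from Proposition \ref{prop:upper} with $\epsilon=1$. Necessity follows from Steps 1--4 of the proof of Theorem \ref{th:main}(ii). $\Box$

\bigskip
{\bf Proof of Corollary \ref{cor:CM}.} Average the bound on $\bm\Delta_k^T$ over $k\le n$. The sequences $r_n$ and $b_n$ are non-decreasing, and $n^{-\epsilon}\ell_n$ is regularly varying with index at least $-1/2$. So the average is $O(r_n+n^{-\epsilon}\ell_n+b_n)$. Replacing the averaged sums by integrals costs $O(\sqrt{\log n})$. $\Box$

\begin{thebibliography}{99}

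\bibitem{BHZ} Bai, Z. D., Hu, F. and Zhang, L.-X. (2002). Gaussian approximation theorems for urn models and their applications. {\em Ann. Appl. Probab.} {\bf 12}, 1149--1173.

\bibitem{Ba} B\'artfai, P. (1966). Die Bestimmung der zu einem wiederkehrenden Prozess geh\"orenden Verteilungsfunktion aus den mit Fehlern behafteten Daten einer einzigen Realisation. {\em Studia Sci. Math. Hungar.} {\bf 1}, 161--168.

\bibitem{BB} Baur, E. and Bertoin, J. (2016). Elephant random walks and their connection to P\'olya-type urns. {\em Phys. Rev. E} {\bf 94}, 052134.

\bibitem{Be} Bercu, B. (2018). A martingale approach for the elephant random walk. {\em J. Phys. A} {\bf 51}, 015201.

\bibitem{BL} Bercu, B. and Laulin, L. (2019). On the multi-dimensional elephant random walk. {\em J. Stat. Phys.} {\bf 175}, 1146--1163.

\bibitem{BlL} Blinova, D. I. and Lifshits, M. A. (2022). Energy of taut strings accompanying a Wiener process and random walk in a band of variable width. {\em J. Math. Sci.} {\bf 268}, 573--588.

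\bibitem{BKS} Butkovsky, O., Kulik, A. and Scheutzow, M. (2020). Generalized couplings and ergodic rates for SPDEs and other Markov models. {\em Ann. Appl. Probab.} {\bf 30}, 1--39.

\bibitem{CGS} Coletti, C. F., Gava, R. and Sch\"utz, G. M. (2017). A strong invariance principle for the elephant random walk. {\em J. Stat. Mech.}, 123207.

\bibitem{DFHM} Dedecker, J., Fan, X., Hu, H. and Merlev\`ede, F. (2023). Rates of convergence in the central limit theorem for the elephant random walk with random step sizes. arXiv:2302.06311.

\bibitem{ER} Erd\H os, P. and R\'enyi, A. (1970). On a new law of large numbers. {\em J. Analyse Math.} {\bf 23}, 103--111.

\bibitem{Go} Goldstein, S. (1979). Maximal coupling. {\em Z. Wahrsch. Verw. Gebiete} {\bf 46}, 193--204.

\bibitem{HH} Hall, P. and Heyde, C. C. (1980). {\em Martingale Limit Theory and Its Application}. Academic Press.

\bibitem{Ja} Janson, S. (1997). {\em Gaussian Hilbert Spaces}. Cambridge University Press.

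\bibitem{KMT} Koml\'os, J., Major, P. and Tusn\'ady, G. (1975, 1976). An approximation of partial sums of independent RV's and the sample DF, I and II. {\em Z. Wahrsch. Verw. Gebiete} {\bf 32}, 111--131; {\bf 34}, 33--58.

\bibitem{KT} Kubota, N. and Takei, M. (2019). Gaussian fluctuation for superdiffusive elephant random walks. {\em J. Stat. Phys.} {\bf 177}, 1157--1171.

\bibitem{Ku} Kurtz, T. G. (1978). Strong approximation theorems for density dependent Markov chains. {\em Stochastic Process. Appl.} {\bf 6}, 223--240.

\bibitem{LS} Lifshits, M. and Setterqvist, E. (2015). Energy of taut strings accompanying Wiener process. {\em Stochastic Process. Appl.} {\bf 125}, 401--427.

\bibitem{Ma} Major, P. (1976). The approximation of partial sums of independent RV's. {\em Z. Wahrsch. Verw. Gebiete} {\bf 35}, 213--220.

\bibitem{MT} Murahara, H. and Tokumitsu, G. (2026). Optimal rates in local and central limit theorems for the elephant random walk. arXiv:2610.35019.

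\bibitem{Pr} Prodhomme, A. (2020). Strong Gaussian approximation of metastable density-dependent Markov chains on large time scales. arXiv:2010.06861.

\bibitem{ST} Sch\"utz, G. M. and Trimper, S. (2004). Elephants can always remember: exact long-range memory effects in a non-Markovian random walk. {\em Phys. Rev. E} {\bf 70}, 045101.

\bibitem{WD} Wei, L. J. and Durham, S. (1978). The randomized play-the-winner rule in medical trials. {\em J. Amer. Statist. Assoc.} {\bf 73}, 840--843.

\bibitem{Za} Zaitsev, A. Yu. (2002). Estimates for the strong approximation in multidimensional central limit theorem. {\em Proceedings of the ICM, Beijing}, Vol.\ III, 107--116. arXiv:math/0304373.

\bibitem{Zh} Zhang, L.-X. (2024). A stochastic algorithm approach for the elephant random walk with applications. arXiv:2405.12495.

\end{thebibliography}

\end{document}
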